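\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\JJ}{\mathcal{J}}

\title{Approximation Schemes for Knapsack and Colorful Clustering\\ in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In knapsack clustering, we must open facilities of total weight at most $W$ so as to minimize the sum of the $p$-th powers of the distances from the clients to the open facilities. The cases $p=1$ and $p=2$ are knapsack median and knapsack means.

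We give a deterministic approximation scheme that runs in time $2^{(1/\eps)^{O(1)}}\cdot n\log^5 n$ for every fixed $p$ and every fixed doubling dimension. It never exceeds $W$. To our knowledge, no polynomial-time approximation scheme was known for knapsack median in doubling metrics, nor for knapsack means even in the plane. We also give an efficient approximation scheme for colorful $k$-median with a fixed number of colors. It opens at most $k$ facilities and meets every quota.
\end{abstract}

\section{Introduction}

An instance of \emph{knapsack clustering} has clients $C$ and facilities $F$ in a metric space, a weight $w(f)\ge 0$ for each facility, and a capacity $W$. For a fixed $p\geq 1$, we seek a nonempty set $S\subseteq F$ of \emph{centers} with $w(S)\le W$ that minimizes
\[\cost(S):=\sum_{c\in C}\dist(c,S)^p.\]
Let $n:=|C|+|F|$. With unit weights, $p=1$ gives $k$-median and $p=2$ gives $k$-means.

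Knapsack median was introduced by Krishnaswamy et al.~\cite{KKNSS}, and it has constant-factor approximations in general metrics, e.g.,~\cite{Kumar,KLS,GMZ}. In low dimension, approximation schemes are known for unit weights~\cite{ARR,KR,FRS,CKM,CKSS}. The closest result to ours is the randomized near-linear time scheme of Cohen-Addad, Feldmann, and Saulpic~\cite{CFS} for $k$-median and $k$-means in doubling metrics.

The analyses that cover $k$-means, or that give polynomial time in doubling metrics, trade centers between an optimal solution and a second solution. A trade can preserve the number of centers, but in general it changes their weight. The older dissection methods are better suited to weights, but they are limited to $p=1$, and they need either Euclidean space~\cite{ARR,KR} or quasi-polynomial time~\cite{Talwar}. We remove these limitations.

\begin{theorem}\label{thm:main}
Fix $p\ge1$ and $d\geq 1$. For every $\eps\in(0,1/2]$, knapsack clustering in metrics of doubling dimension $d$ has a deterministic $(1+\eps)$-approximation algorithm with running time
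\[2^{(1/\eps)^{O(1)}}\cdot n\log^5 n.\]
\end{theorem}

The method also allows exact constraints on the clients. In \emph{colorful knapsack median}, the clients are partitioned into colors $C^1,\dots,C^g$ with quotas $m_i\le |C^i|$. A solution serves the $m_i$ clients of each color $i$ that are closest to $S$, and its cost is the sum of their distances. Unit weights give \emph{colorful $k$-median}.

Color quotas were introduced for $k$-center in~\cite{BIPV}. For the median objective, earlier algorithms open additional centers~\cite{GMZ} or take time exponential in $k$ and in the number of unserved clients~\cite{AISX}. For a single color, see the planar Euclidean scheme of~\cite{ARR} and the bicriteria schemes of~\cite{FKRS,CFS}. For two or more colors, we know of no earlier polynomial-time approximation scheme in doubling metrics, even with unit weights.

\begin{theorem}\label{thm:color}
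Fix $g\ge1$ and $d\ge 1$. For every $\eps\in(0,1/2]$, colorful knapsack median with $g$ colors in metrics of doubling dimension $d$ has a randomized algorithm with running time $2^{(1/\eps)^{O(1)}}\cdot n^{2g+2}$ that returns a $(1+\eps)$-approximation with probability at least $1/2$. The capacity and the quotas are never violated.
\end{theorem}

We now describe the plan of the proofs.

Our starting point is the way van Wijland and Zhou~\cite{vWZ} handle the hard constraint of Euclidean $k$-TSP, following an idea of Kolliopoulos and Rao~\cite{KR}. They index their dynamic program by geometrically rounded values of the objective, called \emph{budgets}, and they store the constrained quantity without rounding. We do the same with the weight of the centers; see the dynamic programming theorem (Theorem~\ref{thm:dp}). The rounding theorem (Theorem~\ref{thm:round}) ensures that few budgets are needed.

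To use budgets here, we need a tree-structured approximation of the cost that leaves the optimal centers in place. Our main contribution is such a structure theorem (Theorem~\ref{thm:structure}). As in the radius formulation of facility location~\cite{CNW}, we write the cost of a client as a sum over radii $\rho$, with one term for each ball of radius $\rho$ around it that contains no center. Each term is evaluated separately in a hierarchy of \emph{cubes}. If the hierarchy cuts the ball badly, we replace the ball by a nearby cube built around a heavy group of clients. If that cube contains no center, then the heavy group is far from the centers and pays for the error.

The cubes are built bottom-up as in Christ~\cite{Christ}, and are randomized in the spirit of Hyt\"onen and Martikainen~\cite{HM}. Selecting heavy balls greedily goes back to Mettu and Plaxton~\cite{MP}.

Section~\ref{sec:color} adds the quotas. It creates a little slack in each color, and then separates the space at one scale per color.

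\section{Notations}

The clients and the facilities lie at the points of a metric space $(X,\dist)$, possibly several at one point, and $|X|\le n$. A distance query or an arithmetic operation takes unit time. We write $B(x,r)$ for the closed ball and $\opt$ for the optimal cost. We assume that $C\neq\emptyset$ and that some facility has weight at most $W$.

Doubling dimension $d$ means that every ball is covered by $2^d$ balls of half its radius. Hence a ball of radius $R\geq r$ contains $(2R/r)^{O(d)}$ points at mutual distance at least $r$; we call this the \emph{packing bound}. An \emph{$r$-net} is a maximal set of points at mutual distance more than $r$.

Hidden constants may depend on $d$, $p$, and $g$. We assume that $1/\eps$ is an integer larger than a suitable constant. We prove ratios $1+O(\eps)$, which suffices after rescaling $\eps$. Set
\[h:=\lceil 2p\rceil+1\qquad\text{and}\qquad \sigma_j:=\eps^{-2j}\quad(j=0,1,2,\dots).\]

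\begin{definition}[well-rounded instance]
An instance is \emph{well-rounded} if it has doubling dimension $O(d)$ and all distances between distinct points lie in $[n/\eps^{10},\Delta]$, where $\Delta=(n/\eps)^{O(1)}$.
\end{definition}

\section{Rounding the Instance}

We say that an instance \emph{represents} the input if it has the same feasible sets, and each of its $(1+O(\eps))$-approximate solutions is $(1+O(\eps))$-approximate for the input.

\begin{theorem}[rounding theorem]\label{thm:round}
\leavevmode
\begin{enumerate}
\item For knapsack clustering, $O(n\log n)$ time suffices to find either a solution of cost zero or a well-rounded instance that represents the input.
\item For colorful knapsack median with $\opt>0$, one can list $O(n)$ well-rounded instances, in $O(n)$ time each after $O(n\log n)$ preprocessing, such that one of them represents the input and has a positive optimum.
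\end{enumerate}
\end{theorem}

The proof uses a sparse spanner.

\begin{fact}[\cite{GR}]
In fixed doubling dimension, one can compute in $O(n\log n)$ time a graph $G$ on $X$ with $O(n)$ edges in which any two points $x,y$ are joined by a path of length at most $2\,\dist(x,y)$.
\end{fact}

\begin{proof}[Proof of the rounding theorem]
Let $G_t$ consist of the edges of $G$ of length at most $t$. Its components have diameter at most $nt$, and distinct components are at distance more than $t/2$. We first look for $t>0$ with
\begin{equation}\label{eq:t}
(t/2)^p\le \opt\le n^{p+1}t^p.
\end{equation}

For part~1, call $t$ \emph{admissible} if every component of $G_t$ with a client contains a facility, and the lightest facilities of these components weigh at most $W$ in total. Admissibility is monotone in $t$. Binary search over $0$ and the edge lengths therefore finds the least admissible $t$. The lightest facilities form a solution of cost at most $n(nt)^p$, and we are done if $t=0$. If $t>0$, an optimal solution has a client at distance at least $t/2$ from the centers, since otherwise a smaller value would be admissible. This gives~\eqref{eq:t}.

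For part~2, try every edge length as $t$. Let $R>0$ be the largest distance from a served client to the centers in an optimal solution. The longest edge on the corresponding spanner path has length in $[R/n,2R]$, so it satisfies~\eqref{eq:t}.

Given $t$, put $\Gamma:=2n^2t$, so that $\Gamma^p\ge2\,\opt$. Number the components of $G_{2\Gamma}$, and redefine the distance between points of components $a\neq a'$ as $2n\Gamma|a-a'|$. This places the components along a line at a spacing no smaller than their diameters, so it gives a metric of doubling dimension $O(d)$. In either metric, a solution of cost at most $2\,\opt$ serves clients only within their own components. It thus has the same cost in both.

Next, move everything in each component of $G_{\eps t/n^2}$ to one point of that component. Distances change by at most $2\eps t/n$. By Minkowski's inequality and~\eqref{eq:t}, the $p$-th root of the cost of any solution changes by at most $2\eps t\le4\eps\,\opt^{1/p}$. The nonzero distances now lie in $[\eps t/(2n^2),\,2n^2\Gamma]$, and rescaling makes the instance well-rounded.
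\end{proof}

\section{Approximating the Cost on a Tree}\label{sec:structure}

Fix a well-rounded instance. Let $H=O(\log n)$ be the least integer with $\sigma_H\ge n\Delta/\eps^{2h+10}$.

\subsection{Preliminaries: Cubes, Radii, and Tests}

\begin{definition}[hierarchy]
A \emph{hierarchy} is a sequence of partitions of $X$ at levels $0,\dots,H$, each refining the next. Their parts are called \emph{cubes}. Level $0$ consists of the singletons and level $H$ of the cube $X$. Each level-$j$ cube $Q$ has diameter at most $7\sigma_j$ and has an \emph{anchor} $x\in Q$ with $Q\subseteq B(x,4\sigma_j)$. The anchors of level $j$ are at mutual distance more than $\sigma_j$.
\end{definition}

We view the cubes as the nodes of a tree, where equal sets at different levels are different nodes. By the packing bound, a cube has $\eps^{-O(1)}$ descendants at any constant depth below it.

The \emph{radii} are the numbers $\rho_0(1+\eps)^i$ for $i=0,1,\dots$, where $\rho_0:=10\sigma_1$, up to the first one that is at least $\Delta$. The \emph{level} $j(\rho)\ge1$ of a radius $\rho$ is defined by
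\[10\sigma_{j(\rho)}\le\rho<10\sigma_{j(\rho)+1}.\]

\begin{definition}[test]
A \emph{test} for a client $c$ and a radius $\rho$ of level $j$ is a nonempty set $Z\subseteq B(c,\rho)$ that is a union of level-$(j-1)$ cubes and lies in a single cube of level $j+h+1$. The test \emph{misses} $S$ if $Z\cap S=\emptyset$. It \emph{errs} on $S$ if it misses $S$ although $\dist(c,S)\le\rho/(1+\eps)$.
\end{definition}

\begin{definition}[gluing]
A \emph{gluing} at level $J\in[1,H]$ is a partition of $X$ whose parts have diameter at most $\eps\sigma_J$ and are at mutual distance at least $8\sigma_{J-1}$.
\end{definition}

The structure theorem accepts a client set $C_j$ for each level and gluings at some levels. This generality is needed only in Section~\ref{sec:color}. For Theorem~\ref{thm:main}, every $C_j$ equals $C$ and there is no gluing.

\begin{theorem}[structure theorem]\label{thm:structure}
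Suppose we are given sets $C_1,\dots,C_H\subseteq C$ and gluings at some of the levels. In time $\eps^{-O(1)}n\log^2n$, one can compute a list of $\eps^{-h}$ hierarchies, each with a test $Z(c,\rho)$ for every radius $\rho$ and every $c\in C_{j(\rho)}$, such that the following hold.
\begin{enumerate}
\item At a level with a gluing, every cube is a union of parts of that gluing.
\item For every nonempty $S\subseteq F$ and every radius $\rho$, the number of tests of radius $\rho$ that err on $S$, averaged over the list, is at most
\[O(\eps^h)\cdot\bigl|\{c\in C_{j(\rho)}:\ \eps^2\rho/100<\dist(c,S)\le2\rho\}\bigr|.\]
\end{enumerate}
\end{theorem}

The next two subsections contain its proof.

\subsection{Construction}

\paragraph*{Anchors}
Fix a level $j\ge1$. Take a $(\sigma_j/20)$-net $M_j$ of $X$, and \emph{attach} each client of $C_j$ to a net point within distance $\sigma_j/20$. The \emph{mass} of a net point is the number of clients attached to it. Scan $M_j$ in order of non-increasing mass, and put a point into $N_j$ unless $N_j$ already has a point within distance $\sigma_j$. The points of $N_j$ will be the anchors of level $j$. Every point of $X$ is within $2\sigma_j$ of $N_j$.

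For each $y\in M_j$, fix a point of $N_j$ within distance $\sigma_j$ whose mass is at least that of $y$. It exists by the order of the scan. We call it the \emph{leader} of the clients attached to $y$. By the packing bound, each $x\in N_j$ is fixed for $O(1)$ points $y$. Thus
\begin{equation}\label{eq:leader}
\text{$x$ is the leader of at most $O(1)\cdot\mathrm{mass}(x)$ clients of $C_j$.}
\end{equation}

\paragraph*{Cubes}
The list has one hierarchy for each vector $(v_0,\dots,v_{h-1})\in\{\eps,2\eps,\dots,1\}^h$. At level $j$, let $u_j:=v_{j\bmod h}$, and give each point $y\in X$ a \emph{label} in $N_j$ by the following rule.
\begin{itemize}
\item If some $x\in N_j$ has $\dist(x,y)\le(1+u_j)\sigma_j/4$, then the label is $x$. There is at most one such $x$.
\item Otherwise, the label is the first $x\in N_j$ in the scan with $\dist(x,y)\le(2+u_j)\sigma_j$.
\end{itemize}
The \emph{pieces} of level $j$ are the parts of the gluing at level $j$ if there is one, and the level-$(j-1)$ cubes otherwise. Each piece takes the label of an arbitrary one of its points. The cube $Q_j(x)$, with anchor $x$, is the union of the pieces labeled $x$.

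\paragraph*{Tests}
Let $\rho$ be a radius of level $j$ and let $c\in C_j$. Let $Z^*$ be the union of the level-$(j-1)$ cubes whose anchors are within $\rho-4\sigma_{j-1}$ of $c$. If $Z^*$ lies in one cube of level $j+h+1$, set $Z(c,\rho):=Z^*$. Otherwise, set $Z(c,\rho):=Q_j(x)$, where $x$ is the leader of $c$ at level $j$.

\subsection{Analysis}

\begin{lemma}\label{lem:cubes}
The cubes form a hierarchy, and $B(x,\sigma_j/5)\subseteq Q_j(x)$ for all $j\geq 1$ and $x\in N_j$.
\end{lemma}

\begin{proof}
We use induction on $j$. A level-$(j-1)$ cube has diameter at most $7\sigma_{j-1}\le\eps\sigma_j$, and it cannot meet two parts of a gluing at level $j$. So every piece is a union of level-$(j-1)$ cubes and has diameter at most $\eps\sigma_j$.

It follows that $Q_j(x)\subseteq B(x,(3+\eps)\sigma_j)$, which gives the bounds on the radius and the diameter. A piece meeting $B(x,\sigma_j/5)$ lies in $B(x,\sigma_j/4)$, so it is labeled $x$. Finally, $N_H$ is a single point because $\sigma_H>\Delta$.
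\end{proof}

\begin{lemma}\label{lem:pad}
Let $c\in X$ and $j+h+1\le H$. For a uniformly random hierarchy of the list, the ball $B(c,10\sigma_{j+1})$ lies in one cube of level $j+h+1$ with probability $1-O(\eps^h)$.
\end{lemma}

\begin{proof}
Call level $l$ \emph{bad} if, for some $x\in N_l$, one of the thresholds $(1+u_l)\sigma_l/4$ and $(2+u_l)\sigma_l$ differs from $\dist(c,x)$ by at most $2\eps\sigma_l$. Only the $O(1)$ points of $N_l$ within $4\sigma_l$ of $c$ can cause this, and each does so for $O(1)$ values of $u_l$. Hence level $l$ is bad with probability $O(\eps)$. This event depends on $u_l$ alone, so the $h$ levels $j+2,\dots,j+h+1$ are all bad with probability $O(\eps^h)$.

Suppose that one of these levels $l$ is not bad. Then all points of $B(c,2\eps\sigma_l)$ have the same label at level $l$. Since $10\sigma_{j+1}\le\eps\sigma_l$, this ball contains every piece that meets $B(c,10\sigma_{j+1})$. So $B(c,10\sigma_{j+1})$ lies in one cube of level $l$, and therefore in one cube of level $j+h+1$.
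\end{proof}

\begin{proof}[Proof of the structure theorem]
Property~1 holds by construction.

Let $\rho$ have level $j$, and let $c\in C_j$ have leader $x$. Since $8\sigma_{j-1}\le\eps^2\rho\le\rho-\rho/(1+\eps)$, we have
\begin{equation}\label{eq:Z}
B\bigl(c,\rho/(1+\eps)\bigr)\subseteq Z^*\subseteq B(c,\rho).
\end{equation}
Also $\dist(c,x)\le2\sigma_j$, so $Q_j(x)\subseteq B(c,6\sigma_j)\subseteq B(c,\rho)$. Thus $Z(c,\rho)$ is a test in both cases.

Fix $S$, and call $x\in N_j$ \emph{exposed} if $\sigma_j/5<\dist(x,S)\le\rho+2\sigma_j$. This notion, like the choice of leaders, is the same for all hierarchies of the list.

Suppose that $Z(c,\rho)$ errs on $S$. By~\eqref{eq:Z}, $Z^*$ meets $S$, so the test is $Q_j(x)$. This has two consequences. First, $B(c,\rho)$ does not lie in one cube of level $j+h+1$, which has probability $O(\eps^h)$ by Lemma~\ref{lem:pad}. Second, $Q_j(x)$ misses $S$ while $\dist(c,S)\le\rho$, so $x$ is exposed by Lemma~\ref{lem:cubes}. By~\eqref{eq:leader}, the average number of erring tests of radius $\rho$ is therefore at most
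\[O(\eps^h)\sum_{x\text{ exposed}}\mathrm{mass}(x).\]
A client $c'$ attached to an exposed point satisfies $\sigma_j/10<\dist(c',S)\le2\rho$, and $\sigma_j>\eps^2\rho/10$. Each client is attached to only one point. Property~2 follows.

For the running time, we build the nets top-down in the usual way (see, e.g.,~\cite{KL}). For each point, we keep the list of points of $M_j$ within distance $\eps^{-6}\sigma_j$, where $M_0:=X$. These lists have size $\eps^{-O(1)}$, and the net and lists of one level are found from those of the level above in time $\eps^{-O(1)}n$. After sorting by mass, every remaining step inspects $O(1)$ lists per point, level, and hierarchy, or per test.
\end{proof}

\subsection{From Tests to Costs}

Define the \emph{price} of a radius by $a(\rho_0):=((1+\eps)\rho_0)^p$, and $a(\rho):=((1+\eps)\rho)^p-\rho^p$ for $\rho>\rho_0$. Every price is at least $1$, and the prices telescope:
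\begin{equation}\label{eq:tele}
\sum_{\rho'\le\rho}a(\rho')=((1+\eps)\rho)^p.
\end{equation}
For a given hierarchy, let $\est(c,S)$ be the total price of the tests of $c$ that miss $S$. Let $\err(c,S)$ be the total price of those that err on $S$.

\begin{lemma}\label{lem:est}
Let $S\subseteq F$ be nonempty.
\begin{enumerate}
\item If $c$ has a test for every radius smaller than $\dist(c,S)$, then $\est(c,S)\ge\dist(c,S)^p$.
\item Every client satisfies $\est(c,S)\le(1+\eps)^{2p}\dist(c,S)^p+\err(c,S)$.
\item Suppose that, for every radius $\rho$, the set $U\subseteq C$ contains all $c\in C_{j(\rho)}$ with $\dist(c,S)\le2\rho$. Then some hierarchy of the list has
\[\sum_{c\in C}\err(c,S)\le O(\eps)\sum_{c\in U}\dist(c,S)^p.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r:=\dist(c,S)$. Part~1 is trivial if $r=0$. Otherwise $\rho_0<r\le\Delta$, and the largest radius $\rho<r$ satisfies $(1+\eps)\rho\ge r$. All tests of $c$ of radius at most $\rho$ miss $S$, so~\eqref{eq:tele} gives part~1.

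A test that misses $S$ without erring has radius less than $(1+\eps)r$. With~\eqref{eq:tele}, this gives part~2.

For part~3, multiply the bound of Theorem~\ref{thm:structure} by $a(\rho)$ and sum over the radii. Only clients of $U$ are counted, and a client at distance $r$ is counted only for radii below $100r/\eps^2$. By~\eqref{eq:tele}, it contributes $O(\eps^{h-2p})r^p=O(\eps)r^p$. Some hierarchy is no worse than the average.
\end{proof}

\section{Dynamic Programming}\label{sec:dp}

\begin{theorem}[dynamic programming theorem]\label{thm:dp}
Consider a well-rounded instance, a hierarchy, and at most one test per client and radius. In time $2^{(1/\eps)^{O(1)}}n\log^5n$, one can find a feasible set $S$ that minimizes $\sum_c\est(c,S)$ within a factor $e^\eps$.
\end{theorem}

We prove this theorem below and then derive Theorem~\ref{thm:main}.

\subsection{Patterns and Budgets}

\begin{definition}[pattern]
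The \emph{pattern} of $S$ in a level-$l$ cube $Q$ is the set of cubes of level $\max\{l-h-2,0\}$ that lie in $Q$ and meet $S$.
\end{definition}

A cube has $2^{(1/\eps)^{O(1)}}$ possible patterns. The patterns of its children determine its own pattern: take their union and replace each cube by its ancestor at the required level.

The \emph{host} of a test of radius $\rho$ is the lowest cube of level at least $j(\rho)$ that contains the test. Its level is at most $j(\rho)+h+1$, so the pattern of $S$ in the host determines whether the test misses $S$. Let $\varphi_Q(\pi)$ be the total price of the tests with host $Q$ that miss the sets of pattern $\pi$.

Let $\est_Q(S)$ be the total price of the tests that miss $S$ and are hosted in the subtree of $Q$. It depends only on $S\cap Q$. It is zero at level $0$, and it equals $\sum_c\est(c,S)$ at the root. If $S$ has pattern $\pi$ in $Q$, then
\begin{equation}\label{eq:rec}
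\est_Q(S)=\varphi_Q(\pi)+\sum_{Q'\text{ child of }Q}\est_{Q'}(S).
\end{equation}

\begin{definition}[budgets, after~\cite{vWZ,KR}]
Let $q=\eps^{-O(1)}$ exceed the number of children of every cube, and let $\eta:=\eps/(qH)$. The \emph{budgets} are $0$ and the powers of $1+\eta$ in $[1,4n(2\Delta)^p]$. We write $\up(x)$ for the least budget that is at least $x$.
\end{definition}

There are $\eps^{-O(1)}\log^2n$ budgets. We round only numbers $x$ that are zero or at least $1$, and for these $\up(x)\le(1+\eta)x$.

\subsection{Construction}

The table of a cube $Q$ consists of \emph{entries} $(\pi,s,\omega)$, where $\pi$ is a pattern, $s$ is a budget, and $\omega$ is a weight. For each pair $(\pi,s)$ we keep only an entry of least weight. We discard an entry if its cost exceeds the largest budget.

\paragraph*{Leaf Cubes}
The table of a level-$0$ cube $Q$ contains $(\emptyset,0,0)$. If $Q$ contains a facility, the table also contains $(\{Q\},0,w(f))$ for a lightest such facility $f$.

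\paragraph*{Non-Leaf Cubes}
Start from the single entry $(\emptyset,0,0)$ and process the children one at a time. Each current entry $(\pi,s,\omega)$ and each entry $(\pi',s',\omega')$ of the next child produce the new entry
\[\bigl(\pi\cup\bar\pi',\ \up(s+s'),\ \omega+\omega'\bigr),\]
where $\bar\pi'$ is $\pi'$ coarsened to the level used by the patterns of $Q$. The new entries replace the current ones. After the last child, replace each $(\pi,s,\omega)$ by $(\pi,\up(s+\varphi_Q(\pi)),\omega)$.

\paragraph*{Output}
Among the root entries with $\pi\ne\emptyset$ and $\omega\le W$, take one of least budget. Recover its centers through back pointers.

\subsection{Analysis and Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:dp}
Let $Q$ be a cube of level $l$.
\begin{enumerate}
\item Each entry $(\pi,s,\omega)$ of $Q$ comes from a set $S$ of facilities in $Q$ with pattern $\pi$, weight $\omega$, and $\est_Q(S)\le s$.
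\item For each set $S$ of facilities in $Q$, there is an entry $(\pi,s,\omega)$ such that $\pi$ is the pattern of $S$, $\omega\le w(S)$, and $s\le(1+\eta)^{ql}\,\est_Q(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear at level $0$, and we proceed by induction. The first follows from~\eqref{eq:rec}, since the children are disjoint and costs are only rounded up.

For the second, combine the entries that induction provides for the restrictions of $S$ to the children. Replacing an entry by a lighter one with the same pattern and budget does no harm. The sum in~\eqref{eq:rec} is rounded at most $q$ times at $Q$, and each rounding loses a factor of at most $1+\eta$. None of these entries is discarded, because $\est_Q(S)\le n(2\Delta)^p$ and $(1+\eta)^{qH}\le e^\eps$.
\end{proof}

\begin{proof}[Proof of the dynamic programming theorem]
Lemma~\ref{lem:dp} at the root gives the factor $e^\eps$. Weights are never rounded, so the output is feasible.

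There are $\eps^{-O(1)}n\log n$ tests, and evaluating each on all patterns of its host yields the functions $\varphi_Q$. There are $O(n\log n)$ cubes. With $\up(s+s')$ tabulated in advance, processing one child takes time $2^{(1/\eps)^{O(1)}}\log^4n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:round}, we may assume that the instance is well-rounded. Apply Theorem~\ref{thm:structure} with $C_j=C$ for all $j$ and no gluing. Run the algorithm of Theorem~\ref{thm:dp} on each hierarchy, and return the solution with the least root budget.

Let $S^*$ be optimal. By parts~2 and~3 of Lemma~\ref{lem:est} with $U=C$, some hierarchy has $\sum_c\est(c,S^*)\le(1+O(\eps))\opt$. So the least root budget is at most $(1+O(\eps))\opt$ by Lemma~\ref{lem:dp}. By part~1 of Lemma~\ref{lem:est} and part~1 of Lemma~\ref{lem:dp}, this budget bounds the cost of the returned solution.
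\end{proof}

\section{Color Quotas}\label{sec:color}

This section proves Theorem~\ref{thm:color}, so $p=1$ and $h=3$.

A solution of cost zero serves only clients located at its centers. We can find one, if it exists, in time $O(n^{g+1})$: process the points one by one, and keep the least weight for each vector of served counts. Otherwise, by Theorem~\ref{thm:round}, it suffices to treat a well-rounded instance with $\opt\ge n/\eps^{10}$. Fix an optimal set $S^*$ for that instance.

\subsection{Preliminaries: Slack and Separation}

\begin{lemma}[slack]\label{lem:slack}
For each color $i$, there are integers $\beta_i\ge1$ and $l_i\ge4$ and a set $U_i\subseteq C^i$ such that:
\begin{enumerate}
\item $|U_i|=m_i+\beta_i-1$ and $\sigma_{l_i}\le\eps\,\opt/\beta_i<\sigma_{l_i+1}$;
\item $U_i$ contains every client of color $i$ within distance $\sigma_{l_i}$ of $S^*$;
\item the union $U$ of the sets $U_i$ satisfies $\sum_{c\in U}\dist(c,S^*)\le(1+g\eps)\opt$.
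\end{enumerate}
\end{lemma}

\begin{proof}
Sort $C^i$ by distance to $S^*$. Let $e_1\le e_2\le\cdots$ be the distances after the first $m_i$, padded with $\infty$. Let $\beta_i\le n$ be the least index with $\beta_ie_{\beta_i}>\eps\,\opt$, and let $U_i$ consist of the first $m_i+\beta_i-1$ clients.

By minimality, the $\beta_i-1$ additional clients cost at most $\eps\,\opt$ in total. Every client outside $U_i$ is at distance more than $\eps\,\opt/\beta_i$. Define $l_i$ by part~1. Then $l_i\ge4$, since $\eps\,\opt/n\ge\eps^{-9}$.
\end{proof}

The algorithm tries all $O(\log n)^g$ vectors $(l_1,\dots,l_g)$ with $l_i\geq 4$ and $\sigma_{l_i}\le n\Delta$. We analyze the correct one. Put $J_i:=l_i+3$ and $\JJ:=\{J_1,\dots,J_g\}$.

\begin{lemma}[separation]\label{lem:sep}
In time $O(n^2)$, one can sample a metric $\dist'\ge\dist$ on $X$ and a gluing for $\dist'$ at each level of $\JJ$. The instance is well-rounded under $\dist'$, and $\mathbb E[\dist'(x,y)]\le(1+O(\eps))\dist(x,y)$ for all $x,y$.
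\end{lemma}

\begin{proof}
For each $J\in\JJ$, we use a standard random partition $P_J$ (cf.~\cite{Talwar}). Let $\tau_J:=\eps\sigma_J/10$. Take a $\tau_J$-net and a uniform $r\in[\tau_J,2\tau_J]$, and assign each point to the first net point within distance $r$. The parts have diameter at most $4\tau_J$.

Two points $x,y$ at distance at most $\tau_J$ are separated only if $r$ lies between $\dist(x,z)$ and $\dist(y,z)$ for one of $O(1)$ nearby net points $z$. Hence any pair is separated with probability $O(\dist(x,y)/\tau_J)$. Define
\[\dist'(x,y):=\dist(x,y)+\sum_{J\in\JJ:\ P_J\text{ separates }x,y}8\sigma_{J-1}.\]
This is a metric, and its nonzero distances lie in $[n/\eps^{10},(n/\eps)^{O(1)}]$. The bound on the expectation follows from $8\sigma_{J-1}=80\eps\tau_J$.

The gluing at level $J$ is the common refinement of the partitions $P_{J'}$ with $J'\ge J$. Under $\dist'$, its parts are at mutual distance at least $8\sigma_{J-1}$, and their diameter is at most $4\tau_J+16\sigma_{J-2}\le\eps\sigma_J$.

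It remains to bound the doubling dimension. Cover a $\dist'$-ball of radius $R$ by $2^{O(d)}$ subsets of $\dist$-diameter at most $R/4$. No $P_J$ with $8\sigma_{J-1}>R$ splits the ball. At most one $J$ has $8\sigma_{J-1}\in(R/8,R]$. For this $J$ we have $R\le\tau_J$, so the ball meets $2^{O(d)}$ parts of $P_J$, and we refine the cover by them. The remaining terms $8\sigma_{J-1}$ sum to at most $R/4$. We have thus covered the ball by $2^{O(d)}$ sets of $\dist'$-diameter at most $R/2$.
\end{proof}

Apply Markov's inequality to the nonnegative increase in the cost of $U$. With probability at least $1/2$,
\begin{equation}\label{eq:event}
\sum_{c\in U}\dist'(c,S^*)\le(1+O(\eps))\opt\le2\,\opt.
\end{equation}

\subsection{Construction}

Apply the structure theorem to $\dist'$ with the gluings of Lemma~\ref{lem:sep}. Let $C_j$ consist of the clients whose color $i$ satisfies $j\le l_i-2$. So the tests of a client $c$ of color $i$ have radii below $10\sigma_{l_i-1}$.

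Fix a hierarchy of the list. The \emph{home} of $c$ is its cube at level $J_i$. By property~1 of Theorem~\ref{thm:structure}, the home contains all points at $\dist'$-distance less than $8\sigma_{l_i+2}$ from $c$. In particular, every test of $c$ is hosted in the subtree of its home.

\paragraph*{Charges}
The pattern of $S$ in the home of $c$ consists of cubes of level $J_i-5=l_i-2$. Let $\lambda(c,S)$ be $4\sigma_{l_i-2}$ plus the least $\dist'$-distance from $c$ to an anchor of one of these cubes, or $\infty$ if the pattern is empty. Then $\lambda(c,S)\ge\dist'(c,S)$, and
\begin{equation}\label{eq:lambda}
\lambda(c,S)\le\dist'(c,S)+8\sigma_{l_i-2}\qquad\text{whenever }\dist'(c,S)\le\sigma_{l_i+2}.
\end{equation}
We call $c$ \emph{near} if $\lambda(c,S)\le\sigma_{l_i-1}$, and \emph{far} otherwise. A near client must be served, and its \emph{charge} is $\est(c,S)$. A far client may be served, and its charge is then $\lambda(c,S)$.

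A \emph{plan} is a feasible set $S$ together with a set of served clients that obeys these rules and has at least $m_i$ clients of each color $i$.

\paragraph*{Tables}
We search for a plan of least total charge by extending the tables of Section~\ref{sec:dp} in two ways.

First, a cube $Q$ has one table per \emph{context}. A context is a guess of the patterns of $S$ in those ancestors of $Q$, including $Q$ itself, whose levels are in $\JJ$. For every test with host $Q$, the context determines whether the client of that test is near. We let $\varphi_Q$ count only the tests of near clients. At a level of $\JJ$, we keep only the entries whose pattern equals the guess for $Q$. The parent then uses the entries from all such guesses.

Second, entries carry $g$ exact counters, which are added when entries are combined. Counter $i$ is the number of served clients of color $i$ whose homes are in the subtree. At a cube of level $J_i$, the pattern determines $\lambda$ for all its clients of color $i$. We add the number of near ones to counter $i$. Then, for each possible $t\geq0$, we create an entry that also serves the $t$ far ones of least charge, adding their charges to the budget and rounding up.

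This causes at most $g$ more roundings per cube, so we increase $q$ by $g$. We keep an entry of least weight for each context, pattern, budget, and counter vector. At the root, we also require counter $i$ to be at least $m_i$ for every $i$.

\subsection{Analysis and Proof of Theorem~\ref{thm:color}}

\begin{lemma}\label{lem:plan}
The total charge of any plan is at least the cost of its centers under $\dist$. If~\eqref{eq:event} holds, then some hierarchy of the list has a plan of total charge at most $(1+O(\eps))\opt$.
\end{lemma}

\begin{proof}
A near client of color $i$ has $\dist'(c,S)\le\sigma_{l_i-1}$, so it has a test for every radius below $\dist'(c,S)$. By part~1 of Lemma~\ref{lem:est}, its charge is at least $\dist'(c,S)$. The same bound holds for a far client. Since $\dist'\ge\dist$, the first claim follows.

For the second claim, open $S^*$ and serve the clients $c\in U_i$ with $\dist'(c,S^*)\le\sigma_{l_i+2}$, for each $i$. This includes all near clients, by part~2 of Lemma~\ref{lem:slack}.

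By part~1 of that lemma, $\sigma_{l_i+2}>\opt/(\eps\beta_i)$. So by~\eqref{eq:event}, fewer than $2\eps\beta_i<\beta_i$ clients of $U_i$ are left out. Their number is an integer, hence at most $\beta_i-1$. At least $m_i$ clients of color $i$ are thus served, and we have a plan for every hierarchy.

For a served far client, \eqref{eq:lambda} and $\lambda(c,S^*)>\sigma_{l_i-1}$ give $\lambda(c,S^*)\le\dist'(c,S^*)/(1-8\eps^2)$. A near client is charged at most $(1+\eps)^2\dist'(c,S^*)+\err(c,S^*)$, by part~2 of Lemma~\ref{lem:est}.

To bound the errors, let $c\in C_{j(\rho)}$ have color $i$ and satisfy $\dist'(c,S^*)\le2\rho$. Then $\dist(c,S^*)<20\sigma_{l_i-1}\le\sigma_{l_i}$, so $c\in U$. Part~3 of Lemma~\ref{lem:est} therefore applies to $U$, and some hierarchy has total error $O(\eps)\opt$. Summing the charges and using~\eqref{eq:event} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
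Run the extended dynamic program for every rounded instance, every vector $(l_1,\dots,l_g)$, and every hierarchy. Return the set of centers with the least cost in the input instance. Every candidate satisfies $w(S)\le W$, and it is evaluated by serving $m_i$ clients of each color $i$, so no constraint is violated.

Once the contexts are fixed to the true patterns, the total charge is a sum of nonnegative terms, each added at one cube, and the counters are additive. The induction of Lemma~\ref{lem:dp} thus applies with the counters as part of the index. It shows that every accepted root entry comes from a plan whose charge is at most the budget. It also shows that the plan of Lemma~\ref{lem:plan} yields an accepted entry whose budget is at most $e^\eps$ times its charge. Hence the output is $(1+O(\eps))$-approximate whenever~\eqref{eq:event} holds.

A cube with $n_Q$ clients has $2^{(1/\eps)^{O(1)}}$ contexts and patterns, and at most $(n_Q+1)^g$ counter vectors. Processing it takes time $2^{(1/\eps)^{O(1)}}(n_Q+1)^{2g}\log^4n$. The numbers $(n_Q+1)^{2g}$ sum to $O(n^{2g})$ on each level. Over all levels and all trials, the running time is
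\[2^{(1/\eps)^{O(1)}}\cdot n^{2g+1}(\log n)^{g+5}\le2^{(1/\eps)^{O(1)}}\cdot n^{2g+2}.\qedhere\]
\end{proof}

\begin{remark}
The structure theorem holds for every $p$, but Theorem~\ref{thm:color} is proved only for $p=1$. The obstacle is Lemma~\ref{lem:sep}. A close pair is separated with probability proportional to its distance, which preserves the expected distance but not its expected $p$-th power. We do not obtain an approximation scheme for colorful $k$-means.
\end{remark}

\end{document}
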